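\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}

\title{\bf An Elliptic Proof of the Strong Maximum Principle\\
for Fractional Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Rundell and Yamamoto showed that a solution of the time-fractional
diffusion equation with non-negative, non-trivial initial data is positive at
each interior point for all but finitely many times. Later proofs, based on
subordination to the heat equation, removed the exceptional times. We give a
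half-page proof of positivity at all points and times, using only the elliptic
maximum principle and Bernstein's theorem. It needs no parabolic theory, no
Wright or Green function, and no analyticity in time. The same computation
gives an explicit lower bound for the solution.

\medskip
\noindent{\bf Keywords } Fractional diffusion equation, Caputo derivative,
Strong maximum principle, Resolvent, Completely monotone function

\medskip
\noindent{\bf AMS Subject Classifications } 35R11, 35B50, 26A33, 44A10
\end{abstract}

\section{Introduction and main results}

Fix $\alpha\in(0,1)$ and a bounded, smooth, connected open set
$\Omega\subset\mathbb R^d$ with $d\le3$. This note concerns the sign of the
solution to
\begin{equation}\label{eq-ibvp}
\begin{cases}
\partial_t^\alpha u+\cA u=0 & \mbox{in }\Omega\times(0,\infty),\\
u=a & \mbox{in }\Omega\times\{0\},\\
u=0 & \mbox{on }\partial\Omega\times(0,\infty).
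\end{cases}
\end{equation}
The time derivative is that of Caputo,
\[
\partial_t^\alpha f(t):=\int_0^tK(t-s)f'(s)\,\rd s,\qquad
K(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},
\]
and the spatial operator is
\[
\cA f:=-\sum_{i,j=1}^d\partial_j(a_{ij}\,\partial_if)+c\,f,\qquad
\cD(\cA):=H^2(\Omega)\cap H_0^1(\Omega).
\]
Its coefficients satisfy $a_{ij}=a_{ji}\in C^1(\overline\Omega)$,
$0\le c\in C(\overline\Omega)$, and
$\sum_{i,j}a_{ij}(x)\xi_i\xi_j\ge\delta|\xi|^2$ on
$\overline\Omega\times\mathbb R^d$ for some $\delta>0$.

Problem \eqref{eq-ibvp} is a basic model of subdiffusion (see \cite{MK00}). Its
well-posedness was studied by Sakamoto and Yamamoto \cite{SY11}, and the weak
maximum principle is due to Luchko \cite{L09}. Zacher \cite{Z13} derived a
strong maximum principle for weak solutions from a weak Harnack inequality.
For $a\in L^2(\Omega)$ with $a\ge0$ and $a\not\equiv0$, Liu, Rundell and
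Yamamoto \cite[Theorem 1.1]{LRY16} proved that the set
\[
\cE_x:=\{t>0;\ u(x,t)\le0\}
\]
is finite for each $x\in\Omega$, and they applied this to an inverse source
problem. Starting from the weak maximum principle, they excluded the
accumulation of zeros at $t=\infty$, at positive times and at $t=0$ by three
separate arguments.

The set $\cE_x$ is now known to be empty, as conjectured in \cite{LRY16}; for a
survey we refer to \cite{LY19}. The simplest proofs of which we are aware rest
on the subordination formula
\begin{equation}\label{eq-sub}
u(\,\cdot\,,t)=\int_0^\infty t^{-\alpha}M_\alpha(s\,t^{-\alpha})\,
\e^{-s\cA}a\,\rd s,
\end{equation}
where $M_\alpha$ is a Wright function. See Biswas and L\H orinczi \cite{BL18}
for a probabilistic version with non-local spatial operators, Yang and Li
\cite{YL21} for multi-term equations, and Tian and Liu \cite{TL26} for a version
with Green functions. In this approach one obtains the kernel by Laplace
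inversion, proves that it is non-negative (through Bernstein's theorem in
\cite{YL21,TL26}), justifies \eqref{eq-sub} pointwise, and finally imports
strict positivity from the parabolic strong maximum principle.

Of these ingredients we keep only Bernstein's theorem. The strict positivity
that we import is the elliptic inequality $(\cA^{-1}a)(x)>0$, which in
\cite{LRY16} serves to exclude zeros at large times. It turns out to exclude
all of them.

\begin{thm}\label{thm-smp}
Suppose that $a\in L^2(\Omega)$ is non-negative and not identically zero. Then
the solution to \eqref{eq-ibvp} satisfies $u(x,t)>0$ for every $x\in\Omega$ and
every $t>0$. In particular, $\cE_x$ is empty for every $x\in\Omega$.
\end{thm}

\begin{rem}
(a) The hypotheses are exactly those of \cite[Theorem 1.1]{LRY16}. As explained
above, the conclusion is known, and our contribution is the proof. The weak
maximum principle for \eqref{eq-ibvp} is not assumed.

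(b) It is classical to deduce \emph{non-negativity} for equations with memory
from positive resolvents and completely monotone functions; see Cl\'ement and
Nohel \cite{CN79}, Pr\"uss \cite{P93} and Bazhlekova \cite{B15}. Bernstein's
theorem was applied to positive resolvents by Arendt \cite{A87}. The use of the
monotonicity of $K$ in \eqref{eq-conv} below has a scalar precedent in the
estimates of relaxation functions by Vergara and Zacher \cite{VZ15}. What we
have not found in the literature is the passage from the same elliptic
information to \emph{strict} positivity, through inequality \eqref{eq-key}.
\end{rem}

The proof is quantitative, and one more line gives the following bound.

\begin{coro}\label{coro-lower}
In the situation of Theorem \ref{thm-smp}, fix $x\in\Omega$ and set
$\tau:=(\cA^{-2}a)(x)/(\cA^{-1}a)(x)$. Then
\[
u(x,t)\ge\frac{(\cA^{-1}a)(x)}{\Gamma(1-\alpha)\,t^\alpha}\,
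\sup_{p>0}\left(\e^{-\tau p^\alpha}-\e^{-pt}\right)>0\quad(t>0).
\]
\end{coro}

The choice $p=t^{-1/2}$ shows that the supremum tends to $1$ as $t\to\infty$.
Thus the bound reproduces the leading term of the large-time expansion of
$u(x,t)$ used in \cite{LRY16}.

Section \ref{sec-pre} fixes the notation and states the textbook facts that we
use. Theorem \ref{thm-smp} and Corollary \ref{coro-lower} are proved in Section
\ref{sec-proof}. Section \ref{sec-facts} is optional: it recalls short proofs of
two of the quoted facts, to show that no difficulty is hidden in them.

\section{Preliminaries}\label{sec-pre}

We write $(\,\cdot\,,\,\cdot\,)$ for the inner product of $L^2(\Omega)$, and
$\{\varphi_n\}$ for an orthonormal basis of eigenfunctions of $\cA$ with
eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. The space $\cD(\cA)$ carries
the norm $\|\cA f\|_{L^2(\Omega)}$, which is equivalent to the $H^2$-norm
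\cite[Theorem 8.12]{GT01}. Since $d\le3$, it embeds in $C(\overline\Omega)$.
Hence \emph{evaluation at a point is a bounded linear functional on
$\cD(\cA)$}.

A function $h\in C^\infty(0,\infty)$ is \emph{completely monotone} if
$h_k:=(-1)^kh^{(k)}\ge0$ for all $k\ge0$.

\begin{lem}\label{lem-cm}
Let $h$ be completely monotone.

{\rm(a) (Bernstein's theorem \cite[Theorem 1.4]{SSV12})} There is a
non-negative Borel measure $\nu$ on $[0,\infty)$, of total mass $h(0+)$, such
that $h(\lambda)=\int\e^{-\lambda s}\,\rd\nu(s)$ for $\lambda>0$.

{\rm(b)} The function $p\mapsto h(p^\alpha)$ is completely monotone.
\end{lem}

Part (b) is also standard. It holds because
\[
-\frac{\rd}{\rd p}\bigl(p^{-\gamma}h_k(p^\alpha)\bigr)
=\gamma\,p^{-\gamma-1}h_k(p^\alpha)
+\alpha\,p^{-(\gamma+1-\alpha)}h_{k+1}(p^\alpha),
\]
so that $-\rd/\rd p$ preserves the class of non-negative linear combinations of
the functions $p^{-\gamma}h_k(p^\alpha)$ with $\gamma\ge0$. We also use the
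uniqueness theorem for the Laplace transform: two functions whose transforms
converge absolutely and agree for all large $p$ are equal almost everywhere.

For $\lambda\ge0$, let $R_\lambda:=(\cA+\lambda)^{-1}:L^2(\Omega)\to\cD(\cA)$.
For small $|\varepsilon|$, the Neumann series
\begin{equation}\label{eq-neumann}
R_{\lambda+\varepsilon}\,a=\sum_{k=0}^\infty(-\varepsilon)^kR_\lambda^{k+1}a
\end{equation}
converges in $\cD(\cA)$. The elliptic maximum principles take the following
form \cite[Theorems 8.1 and 8.19]{GT01}.

\begin{lem}\label{lem-ell}
Let $f\in L^2(\Omega)$ be non-negative.

{\rm(a)} $R_\lambda f\ge0$ in $\Omega$ for every $\lambda\ge0$.

{\rm(b)} If $f\not\equiv0$, then $R_0f>0$ at every point of $\Omega$.
\end{lem}

Finally we recall what is meant by the solution. With the Mittag-Leffler
function $E_\alpha(z):=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$, it is the series
\begin{equation}\label{eq-series}
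u(\,\cdot\,,t)=\sum_{n=1}^\infty
E_\alpha(-\lambda_nt^\alpha)\,(a,\varphi_n)\,\varphi_n
\end{equation}
(see \cite[Theorem 2.1]{SY11}). Only two basic properties of $E_\alpha$ are
needed \cite[\S1.2]{P99}.

\begin{lem}\label{lem-ML}
There is a constant $C>0$ such that, for all $\eta\ge0$ and $\lambda,p>0$,
\[
|E_\alpha(-\eta)|\le\frac C{1+\eta},\qquad
\int_0^\infty\e^{-pt}E_\alpha(-\lambda t^\alpha)\,\rd t
=\frac{p^{\alpha-1}}{p^\alpha+\lambda}.
\]
\end{lem}

The first property gives
$\lambda_n|E_\alpha(-\lambda_nt^\alpha)|\le C\,t^{-\alpha}$. Therefore
\eqref{eq-series} converges in $\cD(\cA)$ locally uniformly in $t>0$, with
$\|u(\,\cdot\,,t)\|_{\cD(\cA)}\le C\,t^{-\alpha}\|a\|_{L^2(\Omega)}$. In
particular, $u(x,\,\cdot\,)$ is continuous on $(0,\infty)$ for each $x$, and
$\int_0^\infty\e^{-pt}u(\,\cdot\,,t)\,\rd t$ converges absolutely in
$\cD(\cA)$. By the second property, this integral has the same Fourier
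coefficients as $p^{\alpha-1}R_{p^\alpha}a$. Evaluation at $x$ gives
\begin{equation}\label{eq-laplace}
\int_0^\infty\e^{-pt}u(x,t)\,\rd t=p^{\alpha-1}(R_{p^\alpha}a)(x)
\quad(x\in\Omega,\ p>0).
\end{equation}

\section{Proof of Theorem \ref{thm-smp} and Corollary \ref{coro-lower}}
\label{sec-proof}

The two factors on the right of \eqref{eq-laplace} are the Laplace transforms
of the positive kernel $K$ and of a non-negative measure. The second factor
decays too slowly for that measure to vanish near $0$, and this makes the
convolution positive.

\begin{proof}[Proof of Theorem \ref{thm-smp}]
Fix $x\in\Omega$ and put $r(\lambda):=(R_\lambda a)(x)$ for $\lambda\ge0$. By
\eqref{eq-neumann} and Lemma \ref{lem-ell},
\[
(-1)^kr^{(k)}(\lambda)=k!\,(R_\lambda^{k+1}a)(x)\ge0\quad(k\ge0),\qquad r(0)>0.
\]
Hence Lemma \ref{lem-cm} provides non-negative measures $\nu$ and $\mu$ on
$[0,\infty)$, both of total mass $r(0)$, such that
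\begin{equation}\label{eq-measures}
r(\lambda)=\int\e^{-\lambda s}\,\rd\nu(s),\qquad
r(p^\alpha)=\int\e^{-ps}\,\rd\mu(s)\quad(\lambda,p>0).
\end{equation}

The Laplace transform of $K$ is $p^{\alpha-1}$. By Tonelli's theorem, that of
$K*\mu$ is $p^{\alpha-1}r(p^\alpha)$, which by \eqref{eq-laplace} is also the
transform of $u(x,\,\cdot\,)$. Since $K$ is decreasing, we obtain
\begin{equation}\label{eq-conv}
u(x,t)=\int_{[0,t)}K(t-s)\,\rd\mu(s)\ge K(t)\,\mu([0,t))
\quad\mbox{for a.e. }t>0.
\end{equation}
Splitting the second integral in \eqref{eq-measures} at $s=t$ gives
$r(p^\alpha)\le\mu([0,t))+r(0)\,\e^{-pt}$. Consequently, for each $p>0$,
\begin{equation}\label{eq-key}
u(x,t)\ge K(t)\left(r(p^\alpha)-r(0)\,\e^{-pt}\right).
\end{equation}
This holds for almost every $t>0$, and hence for every $t>0$, because both
sides are continuous in $t$.

Since $\nu\ne0$, there is $L>0$ with $m:=\nu([0,L])>0$. The first integral in
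\eqref{eq-measures} then gives $r(p^\alpha)\ge m\,\e^{-Lp^\alpha}$. Now fix
$t>0$. As $\alpha<1$, we have $m\,\e^{-Lp^\alpha}>r(0)\,\e^{-pt}$ for large
$p$, and \eqref{eq-key} yields $u(x,t)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-lower}]
The probability measure $\nu/r(0)$ has mean $-r'(0)/r(0)=\tau$, so Jensen's
inequality gives $r(p^\alpha)\ge r(0)\,\e^{-\tau p^\alpha}$. Insert this in
\eqref{eq-key}. The supremum is positive because $\tau p^\alpha<pt$ for large
$p$.
\end{proof}

\begin{rem}
The measure $\nu$ is in fact $(\e^{-s\cA}a)(x)\,\rd s$, and the subordination
proofs use the positivity of this density. We never identify $\nu$, and we use
only that it is non-negative and non-zero. The instantaneous spreading of
positivity comes instead from $p^\alpha=o(p)$. This is why no parabolic result
is required, and also why the argument is special to $\alpha<1$.
\end{rem}

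\section{Proof of Lemmas \ref{lem-ell} and \ref{lem-ML}}\label{sec-facts}

Both arguments below are well known. The first uses Hopf's barrier, and for the
second one may compare \cite{VZ15}.

\begin{proof}[Proof of Lemma \ref{lem-ell}]
(a) Let $w:=R_\lambda f$ and $w^-:=\max\{-w,0\}\in H_0^1(\Omega)$. Testing
$(\cA+\lambda)w=f$ with $w^-$ gives
$0\le(f,w^-)\le-\delta\|\nabla w^-\|_{L^2(\Omega)}^2$, so $w^-=0$.

(b) The function $b:=R_0f$ is continuous, non-negative and not identically
zero. Suppose that $b(y)>0$ and $\overline{B_\rho(y)}\subset\Omega$. Choose
$\rho_0\in(0,\rho)$ and $m>0$ such that $b\ge m$ on $\overline{B_{\rho_0}(y)}$.
On the shell $D:=\{z;\ \rho_0<|z-y|<\rho\}$, the function
$h(z):=m\,(\e^{-\kappa|z-y|^2}-\e^{-\kappa\rho^2})$ satisfies
\[
\cA h\le m\,\e^{-\kappa|z-y|^2}
\left(-4\delta\rho_0^2\kappa^2+C(\kappa+1)\right)\le0
\]
for large $\kappa$, where $C$ does not depend on $\kappa$. Moreover, $h\le b$
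on $\partial D$. Testing $\cA(b-h)\ge0$ with $(b-h)^-\in H_0^1(D)$ as in (a),
we get $b\ge h>0$ in $D$, and so $b>0$ in all of $B_\rho(y)$. It follows that
the non-empty open set $\{b>0\}$ is relatively closed in $\Omega$. Hence it
equals $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-ML}]
By scaling it suffices to treat $\lambda=1$. Put $v(t):=E_\alpha(-t^\alpha)$.
Termwise integration gives, for $p>1$ and $t>0$,
\[
\int_0^\infty\e^{-ps}(1-v(s))\,\rd s=\frac1{p\,(1+p^\alpha)},\qquad
1=v(t)+\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\,v(s)\,\rd s.
\]
By Lemma \ref{lem-cm}, $(1+p^\alpha)^{-1}$ is the Laplace transform of a
probability measure $\sigma$. The first identity and right-continuity therefore
give $1-v(t)=\sigma([0,t])$ for all $t>0$. Thus the first identity holds for
all $p>0$, which is the asserted transform formula, and $v$ is non-negative and
non-increasing. The second identity now yields
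$1\ge v(t)\,(1+t^\alpha/\Gamma(1+\alpha))$, which proves the bound.
\end{proof}

\end{document}
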